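\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\newcommand\g{\mathfrak g}
\newcommand\gn{\mathfrak g^{\natural}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fu{\mathfrak u}
\newcommand\fp{\mathfrak p}
\newcommand\fk{\mathfrak k}
\newcommand\ii{\mathfrak i}
\newcommand\C{\mathbb C}
\newcommand\N{\mathcal N}
\newcommand\D{\Delta}
\newcommand\ka{\kappa}
\newcommand\e{\epsilon}
\newcommand\wt{\widetilde}
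\newcommand\vac{\mathbf 1}
\newcommand\J[1]{J^{\{#1\}}}

\begin{document}

\title[Conformal and collapsing levels in classical types]{Conformal and collapsing levels for the $W$--algebras of classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all conformal levels and all collapsing levels of the simple affine $W$--algebra $W_k(\g,f)$, for every classical simple Lie algebra $\g$ and every nilpotent element $f$. No admissibility is assumed. The answer is read off from one explicit sequence attached to $k$ and to the Jordan type of $f$. This extends the results of Adamovi\'c, M\"oseneder Frajria and Papi on hooks and rectangles in type $A$. In classical types it replaces their criterion by one which needs no hypothesis on the generators of weight two.

The proof adds Jordan blocks of total superdimension zero. This creates fields of weight $3/2$, whose correlation functions give closed formulas for the pairings we need.
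\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra, $f\in\g$ a nilpotent element and $k\in\C$ a non-critical level. Quantum Hamiltonian reduction \cite{KRW,KW} attaches to these data a vertex algebra $W^k(\g,f)$, which we endow with the conformal vector $L$ of the Dynkin grading. It has a unique simple quotient $W_k(\g,f)$. Its fields of weight one form a copy of the centralizer $\gn$ of an $sl(2)$--triple through $f$. They generate an affine vertex subalgebra $\mathcal V(\gn)$ of $W_k(\g,f)$.

\begin{defi}[\cite{AKMPP,AMP}]
The level $k$ is \emph{conformal} if $L\in\mathcal V(\gn)$, and \emph{collapsing} if $\mathcal V(\gn)=W_k(\g,f)$.
\end{defi}

For minimal $f$ these levels were classified in \cite{AKMPP}. Arakawa, van Ekeren and Moreau \cite{AEM} used asymptotics of characters to find many admissible collapsing levels. Adamovi\'c, M\"oseneder Frajria and Papi \cite{AMP} proved that, under a hypothesis on the generators of weight two, a level is conformal exactly when the two central charges agree. They also gave a sufficient condition for collapsing, and applied both results to hooks and rectangles in $sl(N)$. They settled the remaining cases for these two families in \cite{AMP2}.

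In \cite{A+} the method was carried out, also in the other types, for the $W$--algebras in which the commutant of the affine subalgebra is one-dimensional in weight two. Some further conformal levels were found there by means of Griess algebras.

Two difficulties remain for general $f$. The central charge gives only one of several equations for a conformal level. Moreover, if the conformal weight of a generator equals its Sugawara weight, the known criteria do not decide whether it survives in $W_k(\g,f)$. We resolve both difficulties in all classical types. Our topics are the following.
\begin{itemize}
\item The classification of conformal levels.
\item The classification of collapsing levels.
\item Two-point functions of generators.
\end{itemize}

\subsection{Conformal levels}
Let $\g=sl(N)$, $so(N)$ or $sp(N)$, and put $\e=0$, $1$ or $-1$ accordingly. Levels refer to the form $\tr(uv)$ for $sl(N)$ and $\frac12\tr(uv)$ otherwise. For $sp(N)$ our $k$ is therefore twice the usual level. Set $\psi=k+N-2\e$, so that $k$ is non-critical when $\psi\neq0$.

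Let $\lambda$ be the Jordan type of $f$, $\lambda'$ its transpose, and $m_s$ the multiplicity of $s$ in $\lambda$. We call $s$ a \emph{part} if $m_s>0$. Define
\begin{equation}\label{kappa}
\ka_s=s\psi-\sum_j m_j\min(s,j)+\bigl(1-(-1)^s\bigr)\e\qquad(s\ge0).
\end{equation}
Put $\e_s=(-1)^{s-1}\e$, and let $\fa_s$ be $gl(m_s)$, $so(m_s)$ or $sp(m_s)$ according as $\e_s=0$, $1$ or $-1$. Up to the trace condition in type $A$ we have $\gn=\bigoplus_s\fa_s$, and $\ka_s$ is the level of $\fa_s$ (see \eqref{beta}).

\begin{theorem}\label{A}
A non-critical level $k$ is conformal if and only if every part $a\ge2$ satisfies both of the following conditions.
\begin{itemize}
\item[(C1)] Either $\ka_{a-1}\ka_a\ka_{a+1}=0$, or $(\fa_a,\ka_a)$ is one of
$$(gl(m),1),\ m\ge1;\qquad (gl(m),-1),\ (so(m),1),\ (sp(m),-1),\ m\ge2.$$
\item[(C2)] $\psi\ne\lambda'_a$, unless $\g=so(N)$, $a=2$ and $m_1=2$.
\end{itemize}
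\end{theorem}

Thus for $f\ne0$ there are at most five conformal levels in type $A$ and at most four in the other types, all of them rational.

Equality of central charges is not sufficient in general. For $sl(5)$ and $\lambda=(3,2)$ the algebra $\gn$ is one-dimensional, and the central charge $122-30\psi-120/\psi$ equals $1$ at $\psi=(121\pm\sqrt{241})/60$. By Theorem \ref{A}, the only conformal value is $\psi=5/3$.

\subsection{Collapsing levels}

\begin{theorem}\label{B}
A non-critical level $k$ is collapsing if and only if it is conformal and the following conditions hold.
\begin{itemize}
\item[(K1)] $\ka_a\ka_{a+1}\cdots\ka_b=0$ for any two parts $a<b$.
\item[(K2)] If $(\fa_a,\ka_a)$ is $(gl(2),-1)$ or $(so(2),1)$, then $\ka_{a-1}=0$.
\end{itemize}
\end{theorem}

For example, take $so(15)$, $\lambda=(7,4^2)$ and $\psi=7/3$. Then $\ka_3=\ka_6=0$ and $\ka_4=-8/3$, so $W_{-32/3}(so(15),f)$ is the simple affine vertex algebra $V_{-4/3}(sl(2))$. In type $A$ the solutions form a short list.

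\begin{cor}\label{typeA}
Let $\g=sl(N)$ and $f\ne0$. Then $k=-N+\psi$ is collapsing exactly in the following cases.
\begin{enumerate}
\item $\lambda=((q+1)^u,q^v,a^w)$ with $u,v\ge0$, $q,a,w\ge1$, $a\in\{1,q-1\}$, and $\psi=(N-u)/q$.
\item $\lambda=(b^m,1^n)$ with $b\ge2$, $m\ge1$, $n\ge0$, $(n+1)\mid b$, and $\psi=(N+1)/b$.
\item $\lambda=(b^m)$ with $b\ge2$, $m\ge3$, and $\psi=(N-1)/b$.
\end{enumerate}
\end{cor}

\subsection{Two-point functions of generators}
Both theorems rest on a product formula valid at every level (Theorem \ref{norm}). The generators of lowest weight which join the Jordan blocks of sizes $a<b$ have two-point function proportional to $\ka_a\ka_{a+1}\cdots\ka_b$. For minimal $f$ this is the polynomial $p(k)$ of \cite{AKMPP}. In type $A$ it is due to Feigin and Semikhatov \cite{FS} for subregular $f$, and it is \cite[Theorem A]{AMP2} for hooks.

To prove it we add equally many even and odd Jordan blocks of every size. The original $W$--algebra is recovered by the Duflo--Serganova functor \cite{DS}; see \cite{CCMS,GS} for earlier uses of this functor in conformal field theory. The larger algebra has many fields of weight $3/2$. We compare their conformal and Sugawara weights, as was done in \cite{AKMPP} in the minimal case.

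The sequence $-\ka_s$ is modelled on the gauge ranks of the quiver tails of \cite{G}. The factorized form of (C1) is suggested by the reductions in stages of \cite{CFLN} and the central charge formula of \cite{EP}. These three works are not used in the proofs.

\subsection{Open problems}
We do not treat the exceptional Lie algebras, for which we refer to the tables in \cite{AEM,A+}. Lie superalgebras serve only as a tool here, and we do not classify their levels.

\section{Setup}

\subsection{Correlation functions}
Let $W=\bigoplus_{\D\in\frac12\mathbb Z_+}W(\D)$ be a conformal vertex superalgebra with finite-dimensional weight spaces, $W(0)=\C\vac$ and $L(1)W(1)=0$. Let $T=L(-1)$, let $\N$ be the maximal ideal, and let $\langle X\rangle$ be the coefficient of $\vac$ in $X$.

The functional $\langle\cdot\rangle$ kills the images of $L(0)$ and $L(\pm1)$. Hence, for quasi-primary $X_i\in W(\D_i)$, the rational function $\langle X_1(z_1)\cdots X_n(z_n)\vac\rangle$ is M\"obius covariant. In particular it is $O(z_i^{-2\D_i})$ as $z_i\to\infty$. Its poles lie on the hyperplanes $z_{ij}:=z_i-z_j=0$.

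For $X,Y\in W(\D)$ with $X$ quasi-primary, put $\langle X,Y\rangle=\langle X_{(2\D-1)}Y\rangle$. The ideal generated by $X$ is spanned by the vectors $Z_{(n)}X$, and $W$ is spanned by derivatives of quasi-primary vectors \cite[Lemma 4.5]{KMP}. Therefore
\begin{equation}\label{null}
X\in\N\iff\langle X,W(\D)\rangle=0 .
\end{equation}

\begin{lemma}\label{ward}
Let $Y\in W(2)$ and $G,G'\in W(\frac32)$ be even and quasi-primary, with $Y_{(1)}G=hG$. Then $\langle Y,G_{(0)}G'\rangle=h\langle G,G'\rangle$.
\end{lemma}
\begin{proof}
By covariance, $\langle Y(z_0)G(z_1)G'(z_2)\vac\rangle=Kz_{01}^{-2}z_{02}^{-2}z_{12}^{-1}$ for a constant $K$. The double pole at $z_{01}=0$ gives $K=h\langle G,G'\rangle$. The residue at $z_{12}=0$ gives $K=\langle Y,G_{(0)}G'\rangle$.
\end{proof}

\subsection{Affine $W$--algebras}
Let $\g$ be a simple Lie algebra or a basic Lie superalgebra, with invariant form $(\cdot|\cdot)$ and Killing form $2h^\vee(\cdot|\cdot)$. Let $\{e,2x,f\}$ be an even $sl(2)$--triple, $\g=\bigoplus\g_j$ the grading by $\ad x$, and $\g_+=\g_{>0}$. Put $\psi=k+h^\vee\ne0$ and $W=W^k(\g,f)$. We recall the following from \cite[Theorems 2.1 and 4.1]{KW}; see also \cite[\S5]{DSK}.

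The BRST complex $(\mathcal C,d)$ is the tensor product of $V^k(\g)$, the ghosts on $\g_+\oplus\g_+^*$, and the neutral fields $\Phi_u$, $u\in\g_{1/2}$. The latter are paired by $(f|[u,u'])$. The dressed currents $J^{(v)}$, $v\in\g_{\le0}$, generate a universal affine vertex algebra commuting with the $\Phi_u$. Let $\mathcal U$ be generated by these $J^{(v)}$ and the $\Phi_u$, and let $\mathcal C^-$ be generated by $\mathcal U$ and the ghosts on $\g_+^*$. Then $\mathcal C^-$ is a subcomplex and $W=\mathcal U\cap\ker d$.

The algebra $W$ is freely generated by vectors
$$\J v=J^{(v)}+\text{products and derivatives},\qquad v\in\g^f_{-j},$$
of weight $j+1$. For $j=0$ and $j=\frac12$ they are unique. For $c\in\gn=\g_0^f$ we write $c$ for $\J c$. These vectors are primary and independent of $k$. They generate a universal affine vertex algebra $W^\natural$ with form
\begin{equation}\label{beta0}
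\beta(c,c')=\psi(c|c')-\tfrac12\str_{\g^f}(\ad c\,\ad c').
\end{equation}
Here we used that $\g^f\cong\g_0\oplus\g_{1/2}$ as $\gn$--modules.

Let $\{u_i\},\{u^i\}$ be dual bases of $\g_{1/2}$, and put $\theta(v,u)=k(v|u)+\str_{\g_+}(\ad v\,\ad u)$. For $v\in\g^f_{-1/2}$,
\begin{equation}\label{G}
\J v=J^{(v)}+\sum_i{:}J^{([v,u_i])}\Phi_{u^i}{:}-\sum_i\theta(v,u_i)\,T\Phi_{u^i}+(\text{cubic in $\Phi$, independent of $k$}).
\end{equation}

\begin{lemma}\label{equiv}
The map $v\mapsto\J v$ can be chosen linear, polynomial in $k$, and equivariant both for $\gn$ and for the automorphisms of $\g$ fixing the triple and the form.
\end{lemma}
\begin{proof}
Treat $k$ as an indeterminate. By symmetrizing creation operators, identify $\mathcal C^-$ equivariantly with the free supercommutative $\C[k]$--algebra on the derivatives of its generators. Assign height $j+\frac12$ to $J^{(v)}$ for $v\in\g_{-j}$, height $j-\frac12$ to the ghosts on $\g_j^*$, and height $0$ to the $\Phi_u$.

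As in the proof of \cite[Theorem 4.1]{KW}, $d=d_1+d_2$. Here $d_2$ lowers the height, and $d_1$ is the Koszul differential of the surjection $\ad f:\g_{\le1/2}\to\g_{<0}\cong\g_+^*$. The kernel $\g^f$ has the canonical complement $\g_{\le1/2}\cap[e,\g]$. So there is an equivariant height-preserving map $H$ with $d_1H+Hd_1=1$ in positive ghost degree.

Now $d(1-Hd)=-(d_2H+Hd_2)d$. Thus for large $n$ the vector $(1-Hd)^nJ^{(v)}$ is closed and independent of $n$. It differs from $J^{(v)}$ by terms of lower height, and we take it as $\J v$.
\end{proof}

\subsection{Symbols}\label{symbols}
Put $\fu=\g^f\cap\g_{<0}$. Grade the vertex algebra $\mathcal U$ by giving degree $j$ to $J^{(v)}$ for $v\in\g_{-j}$, and degree $0$ to $\Phi_u$ and $T$. If $j>0$, a vector $X\in W(j+1)$ has no component of degree greater than $j$. Its component of degree $j$ is $J^{(v)}$ for some $v\in\g^f_{-j}$, and we put $\sym X=v$.

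It follows that $\sym(X_{(0)}Y)=[\sym X,\sym Y]$. By free generation, $\sym X=0$ exactly when $X$ is \emph{decomposable}, that is, a sum of derivatives and normally ordered products of vectors of lower positive weight.

Let $\ii\subset\fu$ be the span of the symbols of vectors in $\N$. A homogeneous $v$ lies in $\ii$ exactly when the image of $\J v$ in $W/\N$ is decomposable. The space $\ii$ is an ideal of $\g^f$. Since $\rad\beta\subset\N$ by \eqref{null}, we have
\begin{equation}\label{radi}
[\rad\beta,\fu]\subset\ii .
\end{equation}

\section{Criteria for conformal and collapsing levels}

In this section $\g$ is any simple Lie algebra. We restate the arguments of \cite[\S3]{AMP} in the form we need.

Call $k$ \emph{regular} if no simple ideal of $\gn$ is at its critical level. In that case let $L^\natural$ be the Sugawara vector of an ideal of $\gn$ complementary to $\rad\beta$. Modulo $\N$ it does not depend on this ideal. The vector $L-L^\natural$ is quasi-primary and orthogonal to $W^\natural(2)$. Hence
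$$\ell_k(v)=\langle L-L^\natural,X\rangle,\qquad X\in W(2),\quad \sym X=v,$$
is a well-defined functional on $\g^f_{-1}$.

\begin{prop}\label{crit}
\begin{enumerate}
\item The level $k$ is conformal if and only if it is regular and $\ell_k=0$.
\item The level $k$ is collapsing if and only if $\ii=\fu$.
\item Let $k$ be conformal. Let $S\subset\g^f_{-j}$, $j>0$, be a $\gn$--submodule on which the Casimir element defining $L^\natural$ acts by a scalar $h\ne j+1$. Then $S\subset\ii$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose $L\in\mathcal V(\gn)$. Being $\gn$--invariant, $L$ is a combination of the Casimir vectors of the simple ideals and of a vector in the Heisenberg algebra of the centre. The relations $c_{(1)}L=c$ and $c_{(2)}L=0$ then force $k$ to be regular and $L-L^\natural\in\N$. For regular $k$, this last condition is equivalent to $\ell_k=0$ by \eqref{null}.

(2) This follows from \S\ref{symbols} by induction on the weight.

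(3) For $v\in S$, the vector $(L-L^\natural)_{(1)}\J v\in\N$ has symbol $(j+1-h)v$.
\end{proof}

\section{Structure}

\subsection{Classical data}
Let $V=\bigoplus_{s=1}^R M_s\otimes\C^s$. Here $\C^s$ is the simple $sl(2)$--module and $M_s$ is a superspace of superdimension $m_s\ge0$. We assume $N=\sum sm_s>0$.

If $\e=\pm1$, each $M_s$ carries a non-degenerate even $\e_s$--supersymmetric form, and $\g$ is the orthosymplectic algebra of $V$, with $(u|v)=\frac12\str(uv)$.

If $\e=0$, we take $\g=gl(V)$, $(u|v)=\str(uv)$, and the level form $k(u|v)+\str u\,\str v$. This tensors $W^k(sl(V),f)$ with a non-degenerate Heisenberg algebra, which does not affect our questions. Formula \eqref{beta0} remains valid.

We have $\gn=\bigoplus\fa_s$, where $\fa_s$ is the general linear or orthosymplectic algebra of $M_s$. Let $(\cdot|\cdot)_s$ be the form $\str$, respectively $\frac12\str$, of $M_s$. From now on, supertraces of elements of $\fa_s$ are taken on $M_s$. Put $\delta=1$ if $\e=0$ and $\delta=0$ otherwise.

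In $\g^f$, the maps between $M_s$ and $M_t$ occur $\min(s,t)$ times. The diagonal block is the sum of the spaces $\End(M_s)f^j$, $0\le j<s$. If $\e\neq0$, one keeps the skew-adjoint operators for even $j$ and the self-adjoint ones for odd $j$. On these, $\ad c\,\ad c'$ has supertrace $(m_s-2\e_s)\str(cc')$ and $(m_s+2\e_s)\str(cc')$ respectively. So \eqref{beta0} gives
\begin{equation}\label{beta}
\beta(c,c')=\delta_{st}\,\ka_s(c|c')_s+\delta\min(s,t)\str c\,\str c',\qquad c\in\fa_s,\ c'\in\fa_t .
\end{equation}

Put $n_s=\sum_{j\le s}jm_j$, $\psi_s=\psi-\sum_{j>s}m_j$ and $D_s=\ka_s+m_s-2\e_s$. Thus $D_s$ is the shifted level of $\fa_s$, and $\psi_{a-1}=\psi-\lambda'_a$. From \eqref{kappa},
\begin{gather}
\ka_s-\e-\e_s=s\psi_s-n_s=s\psi_{s-1}-n_{s-1},\label{id1}\\
D_s=\ka_{s-1}+\psi_s=\ka_{s+1}-\psi_{s-1},\qquad \ka_{s-1}+\ka_{s+1}=2D_s-m_s.\label{id2}
\end{gather}
In type $A$ the sequence $\ka_s$ is therefore convex, with $\ka_0=0$.

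Still in type $A$, let $I_s$ be the identity of $M_s$ and $I_{\le t}=I_1+\dots+I_t$. For $c\in\fa_r$,
\begin{equation}\label{I}
\beta(I_{\le t},c)=\begin{cases}r\psi_t\str c,&r\le t,\\ n_t\str c,&r>t.\end{cases}
\end{equation}
In both cases this equals $\bigl(\min(r,t)\ka_{t+1}-\min(r,t+1)\ka_t\bigr)\str c$. Suppose $\ka_1\cdots\ka_R\ne0$. Put $\hat I_t=I_{\le t}/(\ka_t\ka_{t+1})$ for $t<R$ and $\hat I_R=I_{\le R}/(\psi\ka_R)$. Telescoping gives
\begin{equation}\label{Ihat}
\sum_{t\ge s}\beta(\hat I_t,c)=\ka_s^{-1}\min(r,s)\str c .
\end{equation}
Hence, for $c'\in\fa_s$, the element $\ka_s^{-1}c'-\str c'\sum_{t\ge s}\hat I_t$ is $\beta$--dual to the functional $(c'|\cdot)_s$. In particular $\beta$ is non-degenerate.

\subsection{Enlargements}
To \emph{enlarge $V$ at $s$} means to replace $M_s$ by $M_s\oplus U\oplus U^*$, where $U=\C^{2|2}$. If $\e\ne0$, we give $U\oplus U^*$ the hyperbolic form. This changes none of the numbers above. We may enlarge at several $s$ at once, increasing $R$ if necessary. The new objects are marked by a tilde.

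Choose an odd operator on $U$ whose kernel equals its image. Acting on all the added summands, it defines $Q\in\wt\g^\natural$ with $Q^2=0$. We also write $Q$ for the derivation $Q_{(0)}$.

\begin{lemma}\label{DSlemma}
There is a surjective homomorphism $\pi:\wt W\cap\ker Q\to W$ with kernel $Q\wt W$. It preserves $L$, the currents of $\gn$, and polynomial dependence on $k$. For $v\in\fu$ we have $\sym\pi(\wt J^{\{v\}})=v$.
\end{lemma}
\begin{proof}
Write $\wt\g=\g\oplus\g^\perp$. The operator $Q$ kills $\g$. It is acyclic on $\g^\perp$, which is a direct summand of a sum of tensor products with an acyclic factor. It is then also acyclic on the summands $\g^\perp_j$ and $\g^\perp\cap\wt\g^f$.

Symmetrization identifies $(\wt{\mathcal C},Q)$ with $\mathcal C\otimes S(Z)$, where $Z$ is acyclic. So the inclusion of vertex algebras $\mathcal C\subset\wt{\mathcal C}$ induces an isomorphism $\mathcal C\cong H(\wt{\mathcal C},Q)$. Its inverse $\pi$ is computed by erasing all monomials which involve $\g^\perp$. The BRST current, $L$, and the vectors $J^{(v)},\Phi_u,\J c$ with $v,u,c\in\g$ are given in \cite{KW} by sums over bases. Erasing sends each of them to its namesake in $\mathcal C$.

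The same argument, with Lemma \ref{equiv}, shows that $H(\wt{\mathcal U},Q)$ and $H(\wt W,Q)$ are freely generated by the classes of the generators indexed by elements of $\g$. Hence $\pi$ maps $\wt W\cap\ker Q$ to $\mathcal U\cap\ker d=W$, and $\pi(\wt J^{\{v\}})$ has symbol $v$. So $H(\wt W,Q)\to W$ sends free generators to free generators.

Finally, $\pi$ intertwines the operators $L(n)$, $n\ge-1$, which preserve $\mathcal U$. Therefore $\pi(\wt L)-L$ is central in $W$ and of weight two, hence zero.
\end{proof}

In particular $\pi$ preserves the pairing $\langle\cdot,\cdot\rangle$.

\subsection{Generators joining two blocks}
Choose homogeneous bases of the $M_s$. If $\e\ne0$, we require each basis vector $\mu$ to pair with exactly one basis vector $\bar\mu$. If $\e=0$, put $\bar\mu=\mu$. We call $\mu\in M_s$ a \emph{row} of length $|\mu|=s$, and $\{\mu,\bar\mu\}$ its \emph{class}. Changing the sign of a class gives an involution of $W$.

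\begin{lemma}\label{graph}
Let $0\ne X\in W(\D)$ be an eigenvector of all these involutions.
\begin{enumerate}
\item If exactly two classes act by $-1$, of lengths $a\le b$, then $\D\ge1+\frac{b-a}2$. If equality holds, $X=\J v$ with $v$ joining these two classes.
\item If exactly four classes act by $-1$, of lengths $a,s,s,b$ with $a\le s\le b$, then $\D\ge2+\frac{b-a}2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\g^f$ has a basis of elements each of which joins two classes, possibly equal. If their lengths are $s$ and $t$, the generator has weight at least $1+\frac12|s-t|$. A monomial in derivatives of generators thus defines a graph on the set of classes. The classes acting by $-1$ are its vertices of odd valence, and these are joined in pairs by edge-disjoint paths. A path with $n$ edges from length $s$ to length $t$ contributes at least $n+\frac12|s-t|$ to the weight.
\end{proof}

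Below, $\alpha,\gamma,\mu,\nu$ denote even rows, isotropic if $\e\neq0$, which lie in distinct classes unless stated otherwise. The same letters denote their weights for the diagonal subalgebra of $\gn$.

Identify $\C^s$ with $\C[f]/(f^s)$. Let $E_{\mu\nu}\in\g^f$ be the $\C[f]$--linear map $\nu\otimes1\mapsto\mu\otimes f^{\max(|\mu|-|\nu|,0)}$, minus its adjoint if $\e\ne0$. Put $G_{\mu\nu}=\J{E_{\mu\nu}}$. It has weight $1+\frac12\bigl||\mu|-|\nu|\bigr|$, and it is primary by Lemma \ref{graph}. Let $f_\mu$ be the component of $f$ on the class of $\mu$. Then
\begin{equation}\label{br}
\begin{aligned}
(G_{\alpha\mu})_{(0)}G_{\mu\gamma}&=G_{\alpha\gamma}&&\text{if $|\mu|$ lies between $|\alpha|$ and $|\gamma|$},\\
[E_{\gamma\mu},E_{\mu\gamma}]&=f_\gamma-f_\mu&&\text{if }|\gamma|=|\mu|+1.
\end{aligned}
\end{equation}

Let $|\alpha|<|\mu|=|\nu|<|\gamma|$. Put $A=G_{\alpha\mu}$, $B=G_{\mu\gamma}$, $B'=G_{\gamma\nu}$, $A'=G_{\nu\alpha}$, and
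$$F=\langle A(z_1)B(z_2)B'(z_3)A'(z_4)\vac\rangle .$$

\begin{lemma}\label{four}
If $\D_A,\D_B$ are the weights of $A,B$, then
$$F=\frac{K}{z_{12}\,z_{34}\,z_{14}^{2\D_A-1}z_{23}^{2\D_B-1}},\qquad K=\langle G_{\alpha\gamma},G_{\gamma\alpha}\rangle .$$
\end{lemma}
\begin{proof}
By Lemma \ref{graph}(2) there are no poles at $z_{13}=0$ or $z_{24}=0$. By Lemma \ref{graph}(1) the other poles have at most the displayed orders. So the numerator is a polynomial. The decay at infinity makes it bounded in each variable, hence constant. The residues at $z_{12}=0$ and $z_{34}=0$, together with \eqref{br}, give its value.
\end{proof}

For $a<b$, let $\fb_{ab}$ be the subspace of $\g^f_{(a-b)/2}$ which joins $M_a$ and $M_b$.

\begin{theorem}\label{norm}
The form $\langle\J v,\J w\rangle$ on $\fb_{ab}$ is $\ka_a\ka_{a+1}\cdots\ka_b$ times a non-degenerate form independent of $k$. If $|\mu|=s$ and $|\gamma|=s+1$, then $\langle G_{\gamma\mu},G_{\mu\gamma}\rangle=\ka_s\ka_{s+1}$.
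\end{theorem}
\begin{proof}
The invariant form $((\ad e)^{b-a}v|w)$ is non-degenerate on $\fb_{ab}$ and compatible with enlargement. We show that our form is a non-zero constant multiple of $\ka_a\cdots\ka_b$ times this one. By Lemma \ref{DSlemma} we may assume that $V$ has been enlarged at every $s\le R$.

The two forms are then proportional, by Schur's lemma and skew-symmetry. So it suffices to compute $p_{ab}=\langle G_{\gamma\alpha},G_{\alpha\gamma}\rangle$ for $|\alpha|=a$, $|\gamma|=b$. Put $p_{ba}=p_{ab}$.

Let $|\mu|=|\nu|=s\ne|\alpha|$, and let $\D$ be the weight of $G_{\alpha\mu}$. By Lemma \ref{graph} there is $\rho\in\C[k]$ such that
\begin{equation}\label{rho}
(G_{\alpha\mu})_{(2\D-2)}G_{\nu\alpha}=\rho\,G_{\nu\mu},\qquad\text{and then}\qquad\ka_s\rho=\pm p_{|\alpha|,s}.
\end{equation}
For the second equality apply $(G_{\mu\nu})_{(1)}$, which kills $G_{\alpha\mu}$ and $G_{\nu\alpha}$ by the same lemma.

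\emph{Adjacent lengths.} By \eqref{rho}, both $\ka_s$ and $\ka_{s+1}$ divide $p_{s,s+1}$. The only term of \eqref{G} containing $k$ is $k\,T\Phi_{[e,v]}$. So, for even $v,w\in\g^f_{-1/2}$,
$$\langle\J v,\J w\rangle=2k^2(e|[v,w])+O(k).$$
We have $(e|f_\mu)=(s^3-s)/6$ for $|\mu|=s$. By \eqref{br}, $p_{s,s+1}$ has leading term $s(s+1)k^2$. Hence $p_{s,s+1}=\ka_s\ka_{s+1}$, provided these two linear polynomials are not proportional.

To remove the proviso, add $2j$ even rows of length one. By \eqref{id1},
$$(s+1)\ka_s-s\ka_{s+1}=-n_s+\e+(2s+1)\e_s .$$
So the proviso fails for at most one $j$. For all other $j$ we get $\rho=\pm\ka_{s+1}$ in \eqref{rho} with $|\alpha|=s+1$, with a sign independent of $j$. It remains to see that $\rho$ is polynomial in $j$.

By \eqref{G}, the part of $\J v{}_{(1)}\J w$ which is linear in the dressed currents is $J^{(y)}$, where $y$ is a universal combination of
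$$\sum_i[[v,u_i],[w,u^i]],\qquad\sum_i\theta(v,u_i)[w,u^i],\qquad\sum_i\theta(w,u_i)[v,u^i],$$
with the usual parity signs. As a $\g$--module, the new algebra is the orthogonal sum of $\g$, of $j$ copies of a fixed module, and of a trivial module. So the component of $y$ in $\g$ is polynomial in $j$, as required.

\emph{General lengths.} Let $a<s<b$. In Lemma \ref{four}, take the leading coefficient at $z_{14}=0$, $z_{23}=0$, and use \eqref{rho} twice. This gives $\ka_sp_{ab}=\pm p_{as}p_{sb}$. By induction, $p_{ab}=\pm\ka_a\cdots\ka_b$.
\end{proof}

\section{Conformal levels}

From now on $V$ is purely even. Let $f_a$ be the component of $f$ on $M_a\otimes\C^a$. The functional $\ell_k$ is invariant under the product of the general linear, full orthogonal or symplectic groups of the $M_s$. The invariants of this group in $\g^f_{-1}$ are spanned by the $f_a$. So we only have to compute $\ell_k(f_a)$.

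\subsection{Generic levels}
Put $\sigma_s=\ka_s-\ka_s^{-1}$ in type $A$ and $\sigma_s=\ka_s-\e_s$ otherwise. Define rational functions of $k$ by $P_0=\Lambda_0=\Lambda_1=0$ and, for $s\ge1$,
\begin{equation}\label{rec}
g_s=\frac{\sigma_s}{D_s},\qquad P_s=\ka_{s-1}\ka_s\ka_{s+1}g_s,\qquad \Lambda_{s+1}-\Lambda_s=\ka_s\ka_{s+1}(1+g_s+g_{s+1})+\delta .
\end{equation}
By \eqref{id2}, $\ka_{s+2}=D_{s+1}+\psi_s$ and $\ka_{s-1}=D_s-\psi_s$. Also $\sigma_{s+1}-\sigma_s=\psi_s\bigl(1+\delta/(\ka_s\ka_{s+1})\bigr)$. Substituting, we obtain
\begin{equation}\label{key}
P_{s+1}-P_s=\psi_s(\Lambda_{s+1}-\Lambda_s).
\end{equation}
This also holds for $s=0$, where both sides vanish.

\begin{prop}\label{generic}
For generic $k$ and every part $a$, we have $(4-2\delta)\,\ell_k(f_a)=m_a\Lambda_a$.
\end{prop}
\begin{proof}
Let $\Omega_s\in W^\natural(2)$ be the Casimir vector of $\fa_s$ for $(\cdot|\cdot)_s$. Both for $V$ and for its enlargements, the Sugawara vector is given by
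$$2L^\natural=\sum_s\frac{\Omega_s}{D_s}\quad(\e\ne0),\qquad 2L^\natural=\sum_s\frac{\Omega_s+\ka_s^{-1}{:}I_sI_s{:}}{D_s}-\sum_t{:}I_{\le t}\hat I_t{:}\quad(\e=0).$$
To check the second formula, let $c\in\fa_r$. By \eqref{beta}, $\frac12c_{(1)}$ maps the first sum to $c+\str c\sum_s\ka_s^{-1}\min(r,s)I_s$. By \eqref{Ihat}, the second sum cancels the extra term.

Enlarge $V$ at every $s\le R$. Then $\pi(\wt L^\natural)=L^\natural$. So $\ell_k$ is the restriction of the functional $\wt\ell_k$ defined in the same way from $\wt W$.

Let $|\mu|=s$ and $|\gamma|=s+1$. Positive modes of currents kill $G_{\gamma\mu}$, and the Casimir element of $\wt\fa_s$ acts on $\wt M_s$ by $m_s-\e_s$. Hence $2\wt L^\natural_{(1)}$ acts on $G_{\gamma\mu}$ by
$$(1-g_s)+(1-g_{s+1})-\frac{\delta}{\ka_s\ka_{s+1}} .$$
Lemma \ref{ward}, formula \eqref{br} and Theorem \ref{norm} now give $2\wt\ell_k(f_\gamma-f_\mu)=\Lambda_{s+1}-\Lambda_s$. Since $f_\mu=0$ for $|\mu|=1$, we get $2\wt\ell_k(f_\mu)=\Lambda_{|\mu|}$.

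By Schur's lemma, an invariant even functional on $\wt\g\cap\End(\wt M_a)f$ is a multiple of the supertrace. The supertraces corresponding to $f_a$ and $f_\mu$ are $m_a$ and $2-\delta$. The claim follows.
\end{proof}

\subsection{Special levels}
Fix a regular level $k$; limits below are taken as the level tends to $k$. The Sugawara vector jumps when a central current falls into $\rad\beta$, and we have to account for this.

Call a part $b$ \emph{degenerate} if $\ka_b=0$ and either $\fa_b=so(2)$, or $\e=0$ and $b$ is not the smallest part. Put $\eta_b=1$ in the first case and $\eta_b=1/m_b$ in the second. Put $\eta_b=0$ for all other $b\ge0$.

For a part $a$ define $\Lambda^\circ_a=(4-2\delta)\ell_k(f_a)/m_a$. Put $P_a^\circ=0$ if $a$ is degenerate and $P_a^\circ=\lim P_a$ otherwise. Put also $\Lambda^\circ_0=P^\circ_0=0$.

If $\fa_a$ is not abelian, then $D_a\ne0$. For $gl(1)$, $so(1)$ and $so(2)$, the function $\ka_ag_a$ is $\ka_a-1$, $\ka_a$ and $\ka_a-1$ respectively. If $\e=0$ and $\ka_a=0$ for the smallest part $a$, then $\ka_{a-1}=0$. These remarks show that $P_a^\circ$ is finite, and that
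\begin{equation}\label{PC}
P_a^\circ=0\iff a\text{ satisfies (C1)}.
\end{equation}
For $a=1$ both sides hold, because $\ka_0=0$.

\begin{lemma}\label{special}
Let $b$ be a part. Let $a$ be the preceding part, or $a=0$ if there is none. Then
\begin{align}
\Lambda_b^\circ-\Lambda_a^\circ&=\lim(\Lambda_b-\Lambda_a)+\eta_a\psi_{a-1}-\eta_b\psi_b,\label{jump}\\
P_b^\circ-P_a^\circ&=\psi_{b-1}(\Lambda_b^\circ-\Lambda_a^\circ).\label{key0}
\end{align}
If $\e\ne0$, the corrections in \eqref{jump} amount to replacing $g_s$ by $1$ in \eqref{rec} for degenerate $s$.
\end{lemma}
\begin{proof}
In type $A$, for each part $r$ other than the smallest put $z_r=I_{\le r-1}/n_{r-1}-I_{\le r}/n_r$. By \eqref{id1} and \eqref{I},
$$\beta(z_r,\cdot)=\frac{\ka_r}r(z_r|\cdot),\qquad\beta(z_r,z_r)=\frac{m_r\ka_r}{n_{r-1}n_r}.$$
The $z_r$ and the identity of $V$ form an orthogonal basis of the centre of $\gn$. For degenerate $r$, let $L^{r}$ be ${:}z_rz_r{:}/(2\beta(z_r,z_r))$ in type $A$, and $\Omega_r/(2D_r)$ otherwise. Then, for any $X\in W(2)$ with symbol $v$ which is polynomial in the level,
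$$\ell_k(v)=\lim\Bigl\langle L-L^\natural+\sum_{r\text{ degenerate}}L^{r},X\Bigr\rangle .$$

In the enlargement of the previous proof, the same formulas define invariant vectors $\wt L^{r}$ with $\pi(\wt L^{r})=L^{r}$. For currents $c,c'$, the pairing $\langle\wt L^{r},{:}cc'{:}\rangle$ is a constant multiple of $\ka_r$, so it tends to zero. We may therefore repeat that proof with $\wt L^{r}$. It adds $\lim\ka_s\ka_{s+1}h_s$ to the $s$-th increment of $\Lambda$, where $h_s$ is the eigenvalue of $2\wt L^{r}_{(1)}$ on $G_{\gamma\mu}$.

Only $h_{r-1}$ and $h_r$ can be non-zero. If $\e\ne0$, both equal $1/\ka_r=1-g_r$. In type $A$,
$$h_{r-1}=\frac{n_r}{n_{r-1}m_r\ka_r},\qquad h_r=\frac{n_{r-1}}{n_rm_r\ka_r}.$$
By \eqref{id1} and \eqref{id2}, the two limits are $-\eta_r\psi_r$ and $\eta_r\psi_{r-1}$ in all types. (If $r=1$, the first is absent and $\psi_1=0$.) This proves \eqref{jump} and the last assertion.

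The same identities give $\lim P_r=\eta_r\psi_{r-1}\psi_r$ for degenerate $r$. Since $\psi_s=\psi_{b-1}$ for $a\le s<b$, formula \eqref{key0} follows from \eqref{key} and \eqref{jump}.
\end{proof}

\begin{lemma}\label{flat}
In Lemma \ref{special}, suppose $b\ge2$, $\psi_{b-1}=0$ and $P_b^\circ=0$. Then $\Lambda_b^\circ=\Lambda_a^\circ$ if and only if $\e=1$, $b=2$ and $m_1=2$.
\end{lemma}
\begin{proof}
Note that $\ka_{b+1}=D_b$ at the given level.

Let $\e=0$. If $a=0$, then for generic level \eqref{key} gives
$$\Lambda_b=\frac{P_b}{\psi_{b-1}}=\frac{(b-1)\ka_{b+1}(\ka_b^2-1)}{D_b}.$$
So $\Lambda_b^\circ=1-b\neq0$. If $a>0$, then $\ka_s=-n_a$ for $a\le s\le b$, and $P_b^\circ=-n_a(n_a^2-1)$. Hence $n_a=1$. Then $g_s=0$ for $a<s<b$, and $g_a,g_b\in\{0,2\}$. So $\Lambda_b^\circ-\Lambda_a^\circ=2(b-a)+g_a+g_b\ne0$.

Let $\e\ne0$. For $a\le s\le b$ we have $\ka_s=\sigma+\e_s$, where $\sigma=\e-n_a$. For $a<s<b$, \eqref{id2} gives $(\ka_{s-1}+\ka_{s+1})g_s=2\sigma_s$ identically in the level. Therefore
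$$\Lambda_b^\circ-\Lambda_a^\circ=(\sigma^2-1)(b-a+g_a+g_b)+2\sigma\sum_{a<s<b}\ka_s,$$
where $g_s$ is read as $1$ if $s$ is degenerate or zero.

If $\sigma^2\ne1$, then $P_b^\circ=\sigma(\sigma^2-1)$, so $\sigma=0$. In that case $g_a,g_b\in\{0,1\}$, and the difference is negative.

If $\sigma^2=1$, the difference is four times the number of $s$ with $a<s<b$ and $\ka_s\ne0$. Here either $a=0$, or $\e=1$ and $n_a=2$. The latter means $a=1$ and $m_1=2$, since $m_2$ is even. In both cases $\ka_{a+1}\ne0$. So the difference vanishes exactly when $b=a+1$. As $b\ge2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $k$ is conformal, then it is regular and all $\Lambda_a^\circ$ vanish, by Proposition \ref{crit}. By \eqref{key0} all $P^\circ_a$ vanish, which is (C1). Lemma \ref{flat} gives (C2).

Conversely, assume (C1) and (C2). We first show that $k$ is regular. Suppose that $\fa_a$ is not abelian and $D_a=0$. Then $\ka_a=2\e_a-m_a$ is non-zero, and $(\fa_a,\ka_a)$ is not in the list of (C1). So $\ka_{a-1}\ka_{a+1}=0$. By \eqref{id2}, $\ka_{a-1}=-\psi_a$ and $\ka_{a+1}=\psi_{a-1}$, and they are not both zero.

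If $\psi_a=0$, there is a next part $b$, because $\psi\neq0$, and $\psi_{b-1}=0$. Then (C2) gives $\fa_a=so(2)$, which is abelian. If $\psi_{a-1}=0$, then either $a=1$, or the exception in (C2) occurs and $\ka_1=0$. Either way $\ka_{a-1}=0$ as well. Both cases are contradictory, so $k$ is regular.

Now all $P_a^\circ$ vanish by \eqref{PC}. By \eqref{key0}, Lemma \ref{flat} and $f_1=0$, all $\Lambda_a^\circ$ vanish. Hence $\ell_k=0$ and $k$ is conformal.
\end{proof}

\section{Non-collapsing conformal levels}

We prove that (K1) and (K2) are necessary.

\begin{prop}\label{K1}
Let $a<b$ be parts. If $\ka_a\cdots\ka_b=0$, then $\fb_{ab}\subset\ii$. Otherwise $k$ is not collapsing.
\end{prop}
\begin{proof}
By \eqref{null}, Lemma \ref{graph}(1) and Theorem \ref{norm}, the vectors $\J v$ with $0\neq v\in\fb_{ab}$ lie in $\N$ exactly when the product vanishes. Changing the sign of $M_a$ gives an automorphism of $W$ which acts on these vectors by $-1$ and fixes $W^\natural$ pointwise. So if their images in $W/\N$ are non-zero, they are not in $\mathcal V(\gn)$.
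\end{proof}

\begin{lemma}\label{nozero}
In type $A$, let $a\ge2$, $m_a\ge2$ and $\ka_a=-1$. Then $\ka_s\ne0$ for all $s>0$.
\end{lemma}
\begin{proof}
Convexity gives $\ka_s<0$ for $0<s\le a$. By \eqref{id1}, $\psi_{a-1}\ge-1/a$. So $\psi_a\ge3/2$, and $\ka_s>0$ for $s>a$.
\end{proof}

For $sl(2a)$ and $\lambda=(a^2)$, the next result is \cite[Theorem E(1)]{AMP2}.

\begin{prop}\label{K2}
If $(\fa_a,\ka_a)$ is $(so(2),1)$ or $(gl(2),-1)$, and $\ka_{a-1}\ne0$, then $k$ is not collapsing.
\end{prop}
\begin{proof}
We have $a\ge2$, and $\ka_{a+1}=-\ka_{a-1}\ne0$ by \eqref{id2}. Enlarge $V$ at $a-1$ and $a+1$ only. Let $\mu,\nu$ be the two rows of length $a$, and let $|\alpha|=a-1$, $|\gamma|=a+1$. Define $A,B,B',A',F,K$ as for Lemma \ref{four}. By Theorem \ref{norm}, $K\ne0$.

\emph{The case $so(2)$.} Here we take $\nu=\bar\mu$, of weight $-\mu$. The weight of a product of two of the four fields is $\pm2\mu$ or $\pm\alpha\pm\gamma$. These weights do not occur in $\wt W(0)\oplus\wt W(1)$, so all poles of $F$ are simple. The decay at infinity and the residues at $z_{12}=0$, $z_{34}=0$ give $F=\pm K\prod_{i<j}z_{ij}^{-1}$.

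The residues at $z_{14}=0$, $z_{23}=0$ now give $\langle A_{(0)}A',B_{(0)}B'\rangle=\pm K$. These two vectors have weights $\mp2\mu$. So they are of the form $\wt J^{\{v\}}$ with $v\in\End(M_a)f$, and they are quasi-primary and $Q$--closed. Their images under $\pi$ are non-zero in $W/\N$. They do not lie in $\mathcal V(\gn)$, on which $\fa_a$ acts trivially.

\emph{The case $gl(2)$.} Write $A_{(1)}A'=\rho\,G_{\nu\mu}$ and $B_{(1)}B'=\rho'G_{\mu\nu}$. The vectors
$$Y=A_{(0)}A'-\tfrac12\rho\,TG_{\nu\mu},\qquad Y'=B_{(0)}B'-\tfrac12\rho'\,TG_{\mu\nu}$$
are quasi-primary. Put $z_1,z_4=z\pm u/2$ and $z_2,z_3=\pm u'/2$. Then
$$A(z_1)A'(z_4)=\rho\,G_{\nu\mu}(z)u^{-2}+Y(z)u^{-1}+O(1),$$
and similarly for $B(z_2)B'(z_3)$. Lemma \ref{four} reads
$$F=-K\,u^{-2}u'^{-2}\bigl(z^2-\tfrac14(u-u')^2\bigr)^{-1}.$$
Comparing coefficients gives $\rho\rho'\ka_a=-K\ne0$ and $\langle Y,Y'\rangle=-\frac12\rho\rho'\ka_a$.

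Write $\wt\g^\natural=sl(M_a)\oplus\fk$, where $\fk$ is the centralizer of $sl(M_a)$. By Lemma \ref{nozero} and \eqref{Ihat}, $\beta$ is non-degenerate on $\fk$. For diagonal $c\in\fk$ we have $c_{(1)}Y=(\alpha-\mu)(c)\rho\,G_{\nu\mu}$. For root vectors $c\in\fk$ we have $c_{(1)}Y=0$, by weights. This functional on $\fk$ is $\rho\,\beta(h,\cdot)$, where
$$h=\ka_{a-1}^{-1}E_{\alpha\alpha}-(2\ka_a)^{-1}I_a-\hat I_{a-1}$$
and $E_{\alpha\alpha}$ is the projection on the row $\alpha$.

Hence $X=Y-\rho\,{:}hG_{\nu\mu}{:}$ is quasi-primary, is killed by $\fk_{(1)}$, and lies in the adjoint isotypic component for $sl(M_a)$. In $\wt W^\natural(2)$ that component is spanned by the vectors $Tc'$ and ${:}cc'{:}$ with $c\in\fk$, $c'\in sl(M_a)$. So $X$ is orthogonal to $\wt W^\natural(2)$.

The vector $QX$ has the same three properties, and it lies in $\wt W^\natural(2)$ because its symbol is zero. Non-degeneracy of $\beta$ gives $QX=0$. In the same way $Y'$ is congruent modulo $\wt W^\natural(2)$ to a $Q$--closed vector $X'$.

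Since $h_{(1)}Y'=-(2\ka_a)^{-1}\rho'G_{\mu\nu}$, we find
$$\langle X,X'\rangle=\langle X,Y'\rangle=\tfrac12\rho\rho'(1-\ka_a)\ne0 .$$
As $\pi X$ is orthogonal to $W^\natural+\N$, the vector $\pi X'$ does not lie in $W^\natural+\N$.
\end{proof}

\section{Collapsing levels}

Let $\fu_{ab}=\fu_{ba}$ be the subspace of $\fu$ which joins $M_a$ and $M_b$. The next lemma handles generators to which Proposition \ref{crit}(3) may not apply.

\begin{lemma}\label{dead}
Let $\e\ne0$, and let $a\ge2$ be a part with $\ka_{a-1}=0$. Then $[\fa_a,\fu_{aa}]\subset\ii$.
\end{lemma}
\begin{proof}
Enlarge $V$ at $a-1$ only. Then $Q\in\wt\fa_{a-1}\subset\rad\beta$, so $Q\wt W\subset\wt\N$. Lemma \ref{DSlemma} therefore gives a homomorphism $\phi:W\to\wt W/\wt\N$.

By \eqref{radi}, $\wt\ii$ contains $\wt\fu_{a-1,b}$ for all $b\ne a-1$. So it contains
$$\mathfrak c=[\wt\fu_{a-1,a},\wt\fu_{a-1,a}]\subset\wt\fu_{a-1,a-1}\oplus\fu_{aa}.$$
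Both projections of $\mathfrak c$ are onto. Indeed, compositions of $\C[f]$--linear maps between $\wt M_{a-1}\otimes\C^{a-1}$ and $M_a\otimes\C^a$ span all $\C[f]$--endomorphisms of either space which are divisible by $f$. The projections consist of their skew-adjoint parts.

It follows that $[\fa_a,\fu_{aa}]=[\fa_a,\mathfrak c]\subset\wt\ii$ and that $\wt\fu=\fu+\wt\ii$. Also $\wt\g^\natural=\gn+\rad\beta$. By induction on the weight, $\phi$ is onto, so $W/\N\cong\wt W/\wt\N$. This isomorphism preserves decomposability. Hence $\fu\cap\wt\ii\subset\ii$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A collapsing level is conformal. It satisfies (K1) and (K2) by Propositions \ref{K1} and \ref{K2}.

Conversely, let $k$ be conformal and satisfy (K1) and (K2). We show that $\ii=\fu$. For parts $a<b$, Proposition \ref{K1} gives
$$\fu_{ab}=\sum_{j\geq0}(\ad f_b)^j\fb_{ab}\subset\ii .$$
Trivial $\gn$--submodules of $\fu$ lie in $\ii$ by Proposition \ref{crit}(3).

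Fix a part $a\ge2$. Let $\fp$ be the space of traceless operators on $M_a$, required to be self-adjoint if $\e\ne0$. Apart from trivial modules, $\fu_{aa}$ is the sum of the spaces $\fp f^j$, $1\le j<a$, with $\fp$ replaced by $\fa_a$ when $\e\ne0$ and $j$ is even.

If $\fp\ne0$, these spaces are generated by $S=\fp f$. This is because $[\fp,\fp]=\fp$ in type $A$, while $[\fp,\fp]=\fa_a$ and $[\fa_a,\fp]=\fp$ otherwise. If $\fp=0$, they vanish unless $\fa_a=sp(2)$ and $a\ge3$. In that case they are generated by $S=\fa_af^2$.

Suppose $S\not\subset\ii$. Then $\ka_a\ne0$ by \eqref{radi}. If $\e\ne0$, then $\ka_{a-1}\ne0$ by Lemma \ref{dead}. By Proposition \ref{crit}(3), the Sugawara weight of $S$ equals its conformal weight.

For $S=\fp f$ this says $m_a/D_a=2$. So $\ka_a=2\e_a-m_a/2$ and $\ka_{a+1}=-\ka_{a-1}$. In type $A$ we also have $\ka_{a-1}\ne0$, since otherwise convexity would give $\ka_a\ge0$. Thus $(\fa_a,\ka_a)$ is in the list of (C1). The value of $\ka_a$ leaves only $(gl(2),-1)$ and $(so(2),1)$, which contradicts (K2).

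For $S=sp(2)f^2$ it says $4/D_a=3$, so $\ka_a=-8/3$. By (C1) we get $\ka_{a+1}=0$, whence $\psi_{a-1}=-D_a=-4/3$. But then \eqref{id1} gives $\ka_a\le a\psi_{a-1}\le-4$, a contradiction.

Hence $\ii=\fu$, and $k$ is collapsing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typeA}]
Let $k$ be collapsing. Suppose first $\lambda=(b^m)$. Then (C2) gives $\ka_{b-1}\ka_b\ne0$. So (C1) and (K2) leave $\ka_{b+1}=0$, or $\ka_b=1$, or $\ka_b=-1$ with $m\ge3$. These fall under (1), (2) and (3) respectively.

Suppose there are at least two distinct parts. By (K1) the convex sequence $\ka_s$ has a zero $q>0$. It is unique, since otherwise $\ka_1=\ka_2=0$ and the smallest part violates (C2). By (K1) there is at most one part $a<q$ and at most one part $b>q$. If $q\ge2$, then $a$ exists, again by (C2). By (C1) and Lemma \ref{nozero}, $a\in\{1,q-1\}$.

If $b$ is absent or $b=q+1$, we are in case (1). Otherwise (C1) gives $\ka_b=1$, so $\psi_q=1/(b-q)<1$. Since $\psi_{q-1}=n_{q-1}/q\ge0$, we get $m_q=0$. So $a$ exists, and $q=am_a(b-q)$ by \eqref{id1}. Hence $a=1$ and $b=(m_1+1)(b-q)$, which is case (2).

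Conversely, in case (1) we have $\ka_q=0$. In case (2) we have $\ka_b=1$ and $\ka_{nb/(n+1)}=0$. In case (3) we have $\ka_b=-1$. This gives (C1) and (K1) in each case. Condition (C2) follows from \eqref{id1}. Condition (K2) follows from Lemma \ref{nozero} in case (1), and is clear in the other two.
\end{proof}

\end{document}
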